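\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathcal{M}}
\newcommand\GG{\mathbf{G}}
\newcommand\HH{\mathbf{H}}

\begin{document}

\title{Monodromy Groups of Meromorphic Maps and Inversion in Finite Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all meromorphic functions on the plane whose inverse can be obtained by solving algebraic and linear differential equations. They are the finite compositions of algebraic maps and quotient maps of discrete groups of Euclidean motions. We also show that the inverse branches of a transcendental entire function of finite order with finitely many singular values are algebraically independent, unless the function has a right factor of one of three explicit types.
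\end{abstract}

\maketitle

\section{Introduction}
The question of when an equation $f(z)=t$ can be solved in finite terms goes back to Abel and Liouville. For polynomials and solutions in radicals it was answered by Ritt \cite{Rit22}, by means of the monodromy group. Topological Galois theory \cite{Kho14} extends the method to quadratures. Unsolvability has been proved for particular transcendental equations, such as $ze^z=t$ \cite{BCDJ08} and $\tan z-z=t$ \cite{KMZ19}, and for generic entire functions of finite order \cite{Zel21}.

In this paper we answer the question for all meromorphic functions on the plane. We allow a large supply of formulas, namely Umemura's \emph{classical} functions \cite{Ume90}. They include everything that is obtained from rational functions by repeatedly solving algebraic equations and linear differential equations of any order.

\begin{theorem}[Inversion in finite terms]\label{thm:classical}
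For a non-constant meromorphic function $f\colon\C\to\hat\C$, the following are equivalent:
\begin{enumerate}
\item Some local inverse of $f$ is classical.
\item Every local inverse of $f$ is Liouvillian.
\item The function $f$ is a finite composition of algebraic maps and Euclidean maps.
\end{enumerate}
An entire function has these properties if and only if it is a finite composition of polynomials, Laurent polynomials in $e^z$, and $\cos\sqrt z$.
\end{theorem}

A \emph{Euclidean map} is a projection $\C/\Lambda'\to\C/\Lambda$, where $\Lambda'\subset\Lambda$ are discrete groups of orientation-preserving isometries of $\C$. Examples are $\exp$, $\cos$ and $\wp$. Classical and Liouvillian functions are defined in Section~4. The theorem makes no assumption on the growth or on the singular values of $f$. In particular, linear differential equations never help to invert a function that cannot be inverted by quadratures and algebraic functions. The usual obstruction, non-solvability of the monodromy group, cannot show this, since solutions of linear equations may have free monodromy.

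Our second result concerns relations between different solutions of $f(z)=t$.

\begin{theorem}[Independence of inverse branches]\label{thm:independence}
Let $f$ be a transcendental entire function of finite order whose set $S$ of singular values is finite. Consider the branches of $f^{-1}$ on a disk in $\C\setminus S$. The following are equivalent:
\begin{enumerate}
\item Some distinct branches are algebraically dependent over the field of meromorphic functions on $\C\setminus S$.
\item Two distinct branches are algebraically dependent over $\C$.
\item We have $f=g\circ h$, where $g$ is holomorphic on $h(\C)$ and $h$ is a polynomial of degree at least $2$, or $e^{az+b}$, or $\cos\sqrt{az+b}$.
\end{enumerate}
\end{theorem}

The theorem applies, for instance, to every post-singularly finite transcendental entire function of finite order. For $ze^z$, independence over $\C(t)$ was proved by Jaoui and Kirby \cite[Corollary~5.12]{JK25} with the model theory of differential fields. We do not assume that $f$ satisfies a differential equation.

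The results of Fried and M\"uller on polynomials \cite{Fri70,Mul95} suggest a stronger statement: a primitive monodromy group of a transcendental entire function should be $k$-transitive for every $k$. We do not prove this, and we do not know whether Theorem~\ref{thm:independence} holds for infinite order.

Our starting point is the work of Reinke \cite{Rei22} on iterated monodromy groups. He shows that the monodromy group of an entire function with finitely many singular values need not be amenable, while its action on a fibre is always recurrent. We use the same phenomenon to put an invariant density on the fibre. In both theorems, algebraic constraints force fixed point sets to have density zero, and an Euler characteristic count then shows that the map is Euclidean.

\emph{Structure of the Paper.} In Section~2 we relate blocks of the monodromy action to factorizations and construct invariant densities. In Section~3 we characterize Euclidean maps by their monodromy. In Section~4 we apply this to one step of a tower of differential fields. Section~5 is combinatorial, and treats permutation groups that preserve a matroid and contain an element with finitely many orbits. In Section~6 we prove the two theorems. The Appendix gives the normal form for entire functions.

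\emph{Convention.} We call the sphere, $\C$, $\C^*$ and the tori \emph{non-hyperbolic}. These are the Riemann surfaces that receive a non-constant holomorphic map from $\C$. A holomorphic map of finite positive degree between two of them is a morphism of algebraic curves by Picard's theorem, and we call it an \emph{algebraic map}. It need not be surjective. We write $\M(\Sigma)$ for the field of meromorphic functions on $\Sigma$. If a group $G$ acts on $X$ and $W\subset X$, then $G_W$ is the pointwise stabilizer of $W$.

\section{Monodromy actions and invariant densities}
Even for functions with finitely many singular values, the factors that appear can have infinitely many. We therefore work in the following class.

\begin{definition}[Tame map]
A non-constant holomorphic map $q\colon\Sigma'\to\Sigma$ between non-hyperbolic surfaces is \emph{tame} if there is a closed discrete set $S\subset\Sigma$ such that $q\colon\Sigma'\setminus q^{-1}(S)\to\Sigma\setminus S$ is a covering. For a base point $b\notin S$, the countable group $\pi_1(\Sigma\setminus S,b)$ acts transitively on the fibre $X=q^{-1}(b)$. Its image in $\Sym(X)$ is the \emph{monodromy group} $\Mon(q)$.
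\end{definition}

\begin{example}
We will compare two functions throughout the paper. The function $ze^z$ has the singular values $0$ and $-1/e$. The loop around $0$ has one infinite cycle and one fixed point, and the loop around $-1/e$ exchanges this fixed point with a point of the cycle. So the monodromy group contains all finitary permutations. The function $\cos\sqrt z$ has the singular values $\pm1$. Its inverse branches are $(\arccos t+2\pi n)^2$ for $n\in\Z$, and its monodromy group is the infinite dihedral group $D_\infty$.
\end{example}

\begin{lemma}[Filling in punctures]\label{lem:filling}
Let $p\colon\Sigma'\to\Sigma$ be a non-constant holomorphic map of non-hyperbolic surfaces, and let $S\subset\Sigma$ be closed and discrete. Suppose that the restriction of $p$ to $\Sigma'\setminus p^{-1}(S)$ lifts to a connected covering $\Sigma^0\to\Sigma\setminus S$. Then this covering extends to a tame map $q\colon\Sigma_1\to\Sigma$, and the lift extends to $p_1\colon\Sigma'\to\Sigma_1$ with $p=q\circ p_1$. If the pullback of $u\in\M(\Sigma^0)$ is meromorphic on $\Sigma'$, then $u\in\M(\Sigma_1)$.
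\end{lemma}
\begin{proof}
Let $p(z)=s\in S$, and let $\Delta^*$ be a small punctured disk around $s$. The lift sends a punctured neighborhood of $z$ into one component of the preimage of $\Delta^*$ in $\Sigma^0$. A non-zero power of the loop around $s$ has a closed lift in this component, so the component is a punctured disk. We add its center. Doing this for all $z\in p^{-1}(S)$ gives $\Sigma_1$, $q$ and $p_1$. The surface $\Sigma_1$ is non-hyperbolic because $p_1$ is not constant. The last statement holds because every added point is in the image of $p_1$.
\end{proof}

\begin{corollary}[Blocks and factors]\label{cor:blocks}
Let $q$ be tame, and let $V\subset X$ be a block of an invariant partition. Then $q=q_2\circ q_1$ with $q_1,q_2$ tame, where the degree of $q_2$ is the number of blocks and $\Mon(q_1)$ is the group induced on $V$ by its setwise stabilizer.
\end{corollary}
\begin{proof}
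Apply Lemma~\ref{lem:filling} to the covering whose fibre is the set of blocks.
\end{proof}

\begin{definition}[Density]
Let a countable group $G$ act on a set $X$, and let $\omega$ be a non-principal ultrafilter. Let $F_n\subset X$ be non-empty finite sets with $\lim_\omega|gF_n\setminus F_n|/|F_n|=0$ for every $g\in G$. We call
\[
m(A)=\lim\nolimits_\omega|A\cap F_n|/|F_n|
\]
a \emph{density} on $X$. It is an invariant finitely additive probability measure.
\end{definition}

For a transitive action on an infinite set, finite sets have density zero. If $m(V)>0$, the sets $F_n\cap V$ give the density $m/m(V)$ for the setwise stabilizer of $V$.

The next lemma is a form of the length--area argument of Ahlfors \cite{Ahl35}. For entire functions with finitely many singular values it follows from the recurrence statement in \cite[Section~2]{Rei22}, which builds on \cite{Doy84}.

\begin{lemma}[Existence of densities]\label{lem:density}
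The monodromy action of a tame map $q\colon\Sigma'\to\Sigma$ of infinite degree has a density.
\end{lemma}
\begin{proof}
As the degree is infinite, $\Sigma'$ is $\C$ or $\C^*$. Put $v=\log|z|$ in the first case and $v=\bigl|\log|z|\bigr|$ in the second. The sets $\{v\le r\}$ are compact, $v$ is harmonic on $\{v>1\}$, and $\int_{v>1}|\nabla v|^2/v^2<\infty$. Let $U=\log\max(v,1)$. We claim that
\begin{equation}\label{eq:energy}
\sum_{x\in X}|U(gx)-U(x)|^2<\infty\qquad\text{for every }g\in\Mon(q).
\end{equation}

Lift a loop representing $g$ to a path from $w_0$ to $w_1$ in the universal cover $D$ of $\Sigma\setminus S$. Choose domains $\Delta\Subset\Delta'\Subset D$ containing this path. For $x\in X$ let $\varphi_x\colon D\to\Sigma'$ be the lift of the projection with $\varphi_x(w_0)=x$, so that $\varphi_x(w_1)=gx$. A point of $\Sigma\setminus S$ has at most $N$ preimages in $\Delta'$, for some $N$. So a point of $\Sigma'$ equals $\varphi_x(w)$ for at most $N$ pairs $(x,w)\in X\times\Delta'$.

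Only finitely many sets $\varphi_x(\Delta')$ meet $\{v\le1\}$. Otherwise there are distinct $x_j$ and points $w'_j\to w$ in $D$ with $\varphi_{x_j}(w'_j)\to z$. Then $q(z)\notin S$, so $q$ is injective near $z$, and the lifts $\varphi_{x_j}$ coincide for large $j$.

For all other $x$, the function $h_x=v\circ\varphi_x$ is positive and harmonic on $\Delta'$. Harnack's inequality and the mean value inequality for $|\nabla h_x|^2$ give
\[
|\log h_x(w_1)-\log h_x(w_0)|^2\le C\int_\Delta|\nabla h_x|^2/h_x^2,
\]
with $C$ independent of $x$. By conformal invariance, the sum of these integrals is at most $N\int_{v>1}|\nabla v|^2/v^2$. This proves \eqref{eq:energy}.

Now let $T\subset\Mon(q)$ be finite. The sets $F_r=\{x\in X: U(x)\le r\}$ are finite. Let $\beta(r)=\sum_{g\in T}|gF_r\setminus F_r|$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
\int_0^R\beta(r)\,dr\le\sum_{g\in T}\sum_{x\in F_R}|U(gx)-U(x)|\le C_T|F_R|^{1/2}.
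\]
If $\beta(r)\ge\varepsilon|F_r|$ for some $\varepsilon>0$ and all $r$, then $I(R)=\int_0^R|F_r|\,dr$ satisfies $\varepsilon^2I^2\le C_T^2I'$. So $I$ blows up in finite time, which is absurd. Hence $\beta(r)/|F_r|$ takes arbitrarily small values. Exhausting $\Mon(q)$ by finite sets $T$ gives a density.
\end{proof}

The following argument is familiar from Furstenberg's proof of the Borel density theorem \cite{Fur76}.

\begin{lemma}[Minimal sets are blocks]\label{lem:minimal}
Let $G$ act transitively on $X$ with a density $m$. Let $\mathcal C$ be an invariant family of subsets of $X$ that contains $X$, is closed under finite intersections, and has no infinite strictly descending chain. Then there is an invariant partition of $X$ into finitely many blocks, with a block $V\in\mathcal C$, such that every member of $\mathcal C$ properly contained in $V$ has density zero.
\end{lemma}
\begin{proof}
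Let $V$ be minimal among the members of $\mathcal C$ of positive density. Distinct translates of $V$ have the same density and meet in a set of density zero. So there are only finitely many, and they cover $X$. The set of points lying in two of them is invariant and has density zero, so it is empty.
\end{proof}

\section{Euclidean maps}
We show that only Euclidean maps have an almost free monodromy action. The count in the proof is a combinatorial version of the second main theorem of Nevanlinna and Ahlfors.

\begin{lemma}[Almost free monodromy]\label{lem:euclidean}
Let $q\colon\Sigma'\to\Sigma$ be a tame map of infinite degree with a density $m$. Suppose that $m(\Fix g)=0$ for every $g\ne1$ in $\Mon(q)$. Then $q$ is a composition
\[
\Sigma'\hookrightarrow\C/\Lambda'\longrightarrow\C/\Lambda\hookrightarrow\Sigma
\]
of an injective holomorphic map, a Euclidean map and an injective holomorphic map. The group $\Mon(q)$ is virtually abelian.
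\end{lemma}
\begin{proof}
Let $\bar\Sigma$ be the compactification of $\Sigma$. The set $P=S\cup(\bar\Sigma\setminus\Sigma)$ accumulates only at the punctures of $\Sigma$. Choose disjoint closed disks $D_1,\dots,D_k$, with $k\ge1$, whose interiors cover $P$. Let $e_i\le\infty$ be the order of the monodromy $g_i$ around $\partial D_i$. We claim that
\begin{equation}\label{eq:defect}
\sum_{i=1}^k\Bigl(1-\frac1{e_i}\Bigr)\le\chi(\bar\Sigma).
\end{equation}

The complement $\Sigma_0$ of the open disks has Euler characteristic $\chi(\bar\Sigma)-k$. We may assume $b\in\Sigma_0$, and we write $\Sigma_0$ as a disk around $b$ with finitely many bands attached. Its preimage consists of one disk for each $x\in X$, joined by the lifts of the bands. Let $F=F_n$ be one of the sets defining $m$; error terms are taken along $\omega$. Let $\Sigma_F$ be the union of the disks indexed by $F$ and the bands with both ends on these disks. Only $o(|F|)$ bands have exactly one such end, so
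\[
\chi(\Sigma_F)=(\chi(\bar\Sigma)-k)|F|+o(|F|).
\]
Since $\Sigma'$ is $\C$ or $\C^*$, the surface $\Sigma_F$ is planar. It therefore has at least $-\chi(\Sigma_F)$ boundary curves.

All but $o(|F|)$ of these curves avoid the ends of the missing bands. Those that do are closed lifts of some $\partial D_i$, and correspond to cycles of $g_i$ contained in $F$. Cycles of a given length $l<e_i$ lie in $\Fix(g_i^l)$, which has density zero. So $F$ contains at most $|F|/e_i+o(|F|)$ cycles of $g_i$, also when $e_i=\infty$. We obtain $k-\chi(\bar\Sigma)\le\sum1/e_i$, which is \eqref{eq:defect}.

Any finitely many points of $S$ can be given their own disks. So at most four points of $S$ have non-trivial local monodromy. Hence the monodromy around each point of $P$ has a well-defined order, equal to $1$ with finitely many exceptions. These orders define an orbifold structure on $\bar\Sigma$, in which points of infinite order are removed. By \eqref{eq:defect} its Euler characteristic is non-negative, and its orbifold fundamental group $\Lambda$ has the infinite quotient $\Mon(q)$. So the orbifold is Euclidean, and equals $\C/\Lambda$ for a discrete action by isometries; see \cite[Appendix~E]{Mil06}. In particular $\Mon(q)$ is virtually abelian.

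Write $X=\Lambda/\Lambda'$. Over $\Sigma\setminus S$, the map $q$ and the projection $\C/\Lambda'\to\C/\Lambda$ are isomorphic coverings. The loop around a removed point generates a subgroup of finite index in $\Lambda$. It has no finite cycle on $X$, so $q$ omits the removed points. Thus the isomorphism extends to an injective holomorphic map $\Sigma'\to\C/\Lambda'$. Its image misses at most one point, and all fibres of $\C/\Lambda'\to\C/\Lambda$ are infinite. Therefore $\C/\Lambda=q(\Sigma')\subset\Sigma$.
\end{proof}

\begin{example}
A non-trivial element of the monodromy group of $\cos\sqrt z$ has finitely many fixed points. This is the Euclidean map with $\Lambda=\{\pm w+2\pi n\}$ and $\Lambda'=\{\pm w\}$. For $ze^z$, the transposition fixes a set of density one.
\end{example}

\begin{lemma}[Algebraic monodromy]\label{lem:algebraic}
Let $q$ be tame, and let $G_1$ be a subgroup of finite index in $G=\pi_1(\Sigma\setminus S,b)$. Suppose that $G_1$ acts by automorphisms on a complex algebraic variety $Y$, and that there is a $G_1$-equivariant injection $j\colon X\to Y$. Then $q$ is a composition of algebraic and Euclidean maps.
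\end{lemma}
\begin{proof}
We may assume that $X$ is infinite. The $G_1$-equivariant maps $G\to Y$ form a variety $Y^{[G:G_1]}$ on which $G$ acts by automorphisms, and $x\mapsto(g\mapsto j(gx))$ is a $G$-equivariant injection into it. So we may assume $G_1=G$.

Take a density from Lemma~\ref{lem:density}, and apply Lemma~\ref{lem:minimal} to the preimages in $X$ of Zariski closed subsets of $Y$. By Corollary~\ref{cor:blocks}, the block $V$ gives $q=q_2\circ q_1$ with $q_2$ algebraic. The fixed set in $Y$ of an element $g$ is Zariski closed. So either $g$ fixes $V$ pointwise, or $V\cap\Fix g$ has density zero. Hence Lemma~\ref{lem:euclidean} applies to $q_1$.
\end{proof}

\section{Classical functions and homogeneous spaces}
All differential fields in this section have $\C$ as their field of constants. We use Kolchin's \emph{strongly normal} extensions; see \cite[Chapter~VI]{Kol73} for the general theory. They are finitely generated, and their Galois groups are algebraic groups. They include finite Galois extensions, and the extensions generated by all solutions of a linear differential equation.

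\begin{definition}[Classical and Liouvillian functions]
Consider towers of differential fields $\C(t)=K_0\subset\dots\subset K_n\subset\M(D)$, where $D\subset\C$ is a disk. A function is \emph{classical} if its restriction to some disk lies in a tower with strongly normal steps. It is \emph{Liouvillian} if the same holds for a tower in which each step adjoins an algebraic element, an integral, or the exponential of an integral.
\end{definition}

Liouvillian functions are classical, since algebraic steps can be enlarged to Galois extensions. We need two facts from differential Galois theory. The first goes back to Umemura and Nishioka.

\begin{lemma}[{\cite[Theorem~1.2]{KS25}}]\label{lem:tower}
Let $k\subset K\subset E$ be differential fields, where $E$ is obtained from $k$ by finitely many strongly normal extensions. Then there is a tower of differential fields $k=F_0\subset\dots\subset F_n=K$ in which each $F_{i+1}$ is contained in a strongly normal extension of $F_i$.
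\end{lemma}

By inserting relative algebraic closures, we can arrange for each $i$ that $F_{i+1}/F_i$ is finite or that $F_i$ is algebraically closed in $F_{i+1}$.

\begin{lemma}[{Kolchin, \cite[Chapter~VI]{Kol73}}]\label{lem:kolchin}
Let $E/k$ be strongly normal, and let $\bar k$ be an algebraic closure of $k$. Then $E\bar k/\bar k$ is strongly normal with connected Galois group $\GG$. It is generated by a point $\gamma$ of $\GG$ satisfying $\gamma'=A\gamma$ for some $A\in\Lie\GG\otimes\bar k$. Each intermediate differential field is generated by the image of $\gamma$ in $\GG/\HH$, for an algebraic subgroup $\HH$.
\end{lemma}

Here $A$ acts on $\GG$ and on $\GG/\HH$ through the left action of $\GG$. The point of this description is that the equation has no movable singularities, so that it gives a tame map.

\begin{lemma}[One step of the tower]\label{lem:step}
Let $f\in\M(\C)$ be non-constant, and equip $\M(\C)$ with the derivation $d/df$. Let $\C(f)\subset k\subset F\subset\M(\C)$ be differential fields. Suppose that $F/k$ is finite, or that $k$ is algebraically closed in $F$ and $F$ is contained in a strongly normal extension of $k$.

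Let $p\colon\C\to\Sigma$ be holomorphic with $k\subset p^*\M(\Sigma)$. Then $p=q\circ p_1$, where $q\colon\Sigma_1\to\Sigma$ is a composition of algebraic and Euclidean maps and $F\subset p_1^*\M(\Sigma_1)$.
\end{lemma}
\begin{proof}
We regard $k$ as a field of functions on $\Sigma$, with derivation $d/dt$, where $f=t\circ p$. A \emph{branch} at $s\in\Sigma$ is a differential $k$-embedding of $F$ into the field of meromorphic germs at $s$. Each local inverse of $p$ defines a branch.

We first find a closed discrete set $S$ such that branches can be continued along all paths in $\Sigma\setminus S$. This is standard if $F/k$ is finite. In the other case $F\otimes_k\bar k$ is a field, and Lemma~\ref{lem:kolchin} applies to it. Since $F$ is finitely generated, there is a finite extension $k_1=k(\theta)$ such that
\[
F\otimes_kk_1=k_1(y),\qquad y'=Ay,\qquad A\in\Lie\GG\otimes k_1,
\]
where $y$ is a point of a homogeneous space $Y=\GG/\HH$. Write $A$ as a polynomial in $\theta$. Let $S$ consist of the poles of its coefficients, the poles of the coefficients of the minimal polynomial of $\theta$, the zeros of the discriminant of that polynomial, and the zeros and poles of $dt$.

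Fix a germ of $\theta$ at $s\notin S$. It can be continued along every path in $\Sigma\setminus S$. So can the solution of $\gamma'=A\gamma$ with $\gamma(s)=1$, because this equation is invariant under right translations of $\GG$. Together with the germ of $\theta$, a branch $\sigma$ defines an embedding of $F\otimes_kk_1$. The image $y_\sigma$ of $y$ solves $y'=Ay$ on a punctured neighborhood of $s$. Then $\gamma^{-1}y_\sigma$ is constant, so
\begin{equation}\label{eq:solution}
y_\sigma=\gamma\cdot c_\sigma\qquad\text{with }c_\sigma\in Y(\C).
\end{equation}
Thus $y_\sigma$ can be continued along every path in $\Sigma\setminus S$. The elements of $F$ are rational expressions over $k$ in $\theta$ and $y$. By the identity theorem their denominators do not vanish identically after continuation. So $\sigma$ can be continued as well.

In both cases the branches form a covering space of $\Sigma\setminus S$. Local inverses of $p$ give a lift of $p$ to this space, defined outside $p^{-1}(S)$ and the critical points of $p$. Its image lies in one component $\Sigma^0$. The lift extends over the critical points outside $p^{-1}(S)$, because the covering is trivial near their images. Evaluation of germs turns each $u\in F$ into a meromorphic function on $\Sigma^0$ whose pullback is $u$. So Lemma~\ref{lem:filling} gives $p=q\circ p_1$ with $q$ tame and $F\subset p_1^*\M(\Sigma_1)$.

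If $F/k$ is finite, then $q$ is algebraic. Otherwise let $G_1\subset\pi_1(\Sigma\setminus S,b)$ be the stabilizer of a germ of $\theta$ at $b$. It has finite index, and it acts on $Y$ through the monodromy of $\gamma$. By \eqref{eq:solution}, the map $\sigma\mapsto c_\sigma$ is a $G_1$-equivariant injection of the fibre of $q$ into $Y$. We conclude by Lemma~\ref{lem:algebraic}.
\end{proof}

\section{Shifts and invariant matroids}
In this section $G\subset\Sym(X)$ is a transitive group on an infinite set.

\begin{definition}[Shift]
An element $\tau\in G$ is a \emph{shift} if it has finitely many orbits, all of them infinite. We call these orbits \emph{lines} and denote their number by $E$. We fix a set $X_0$ with one point on each line, and call $\tau^iX_0$ the $i$-th \emph{level}. We say that $G$ has \emph{infinite suborbits} if all orbits of $G_x$ on $X\setminus\{x\}$ are infinite.
\end{definition}

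Our matroids are finitary. The example to keep in mind is a subset of a field, with transcendence degree as rank.

\begin{lemma}[Rank dichotomy]\label{lem:rank}
Suppose that $G$ contains a shift, has infinite suborbits, and preserves a matroid on $X$. Then $X$ is independent or has finite rank.
\end{lemma}
\begin{proof}
Suppose that $x$ is in the closure of a finite set $F$ not containing $x$. Neumann's lemma \cite{Neu76} states that a group without finite orbits can move any finite set off any other finite set. We apply it to $G_x$ acting on $X\setminus\{x\}$. It follows that $x$ is in the closure of $X\setminus A$ for every finite set $A$. By transitivity this holds for every point of $X$.

Let $\rho(n)$ be the rank of $n$ consecutive levels. By submodularity, the non-negative integers $\rho(n+1)-\rho(n)$ do not increase. So $\rho(n)=dn+c$ for large $n$. Given $n$, the levels $1,\dots,n$ lie in the closure of the $N$ levels below them and the $N$ levels above them, for all large $N$. Hence $\rho(2N+n)\le2\rho(N)$, that is, $dn\le c$. As $n$ is arbitrary, $d=0$.
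\end{proof}

The stabilization of indices in the next proof is borrowed from Willis's construction of tidy subgroups \cite{Wil94}.

\begin{lemma}[Finite stabilizers]\label{lem:finite}
Suppose that $G$ contains a shift $\tau$ and has infinite suborbits. If $W\subset X$ is finite and all orbits of $G_W$ are finite, then $G_W$ is finite.
\end{lemma}
\begin{proof}
Write $G_{[i,j]}$ for the pointwise stabilizer of the levels $i,\dots,j$. After applying a power of $\tau$, we may assume that $W$ lies in the levels $0,\dots,n$. Then $U=G_{[0,n]}$ has finite index in $G_W$, and $o(n)=[G_{[0,n]}:G_{[0,n+1]}]$ is finite. Conjugation by $\tau$ gives
\[
o(n+1)=[G_{[-1,n]}:G_{[-1,n+1]}]\le o(n).
\]
We increase $n$ so that this sequence is constant from $n$ on, and likewise the corresponding sequence for $\tau^{-1}$. Then $[G_{[-N,n]}:G_{[-N,n+j]}]=o(n)^j$ for all $N,j\ge0$. So the tuple of points in the levels $n+1,\dots,n+j$ has the same orbit under $G_{[-N,n]}$ as under $U$.

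Suppose that $y$ lies above level $n$ and that $\tau^jy\in Uy$ for some $j>0$. For $i\ge0$, choose $u\in G_{[-ij,n]}$ with $uy=\tau^jy$. Then $\tau^{ij}u\tau^{-ij}$ lies in $U$ and maps $\tau^{ij}y$ to $\tau^{(i+1)j}y$. So $Uy$ is infinite, a contradiction. Thus an orbit of $U$ meets each line at most once above level $n$, and by symmetry at most once below level $0$. All orbits of $U$ therefore have at most $2E$ points, and
\[
[U:U\cap gUg^{-1}]\le(2E)^{E(n+1)}\qquad\text{for all }g\in G.
\]
By a theorem of Bergman and Lenstra \cite[Theorem~3]{BL89}, a subgroup for which these indices are bounded is commensurable with a normal subgroup $M$. The orbits of $M$ are finite and form an invariant partition. They are single points, since $G$ has infinite suborbits. So $M$ is trivial, and $U$ and $G_W$ are finite.
\end{proof}

\begin{lemma}[Finite rank implies almost free]\label{lem:free}
Suppose that $G$ contains a shift $\tau$, has infinite suborbits, and preserves a density $m$ and a matroid of finite rank $r$. Suppose also that:
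\begin{itemize}
\item every set of positive density spans $X$;
\item for every finite spanning set $W$, all orbits of $G_W$ are finite.
\end{itemize}
Then $m(\Fix g)=0$ for every $g\ne1$.
\end{lemma}
\begin{proof}
Call a line \emph{heavy} if it has positive density. Let $W=\{y,\tau^ly,\dots,\tau^{rl}y\}$ be an arithmetic progression on a heavy line, with $l\ge1$. The rank of $j$ consecutive terms of $(\tau^{il}y)_{i\in\Z}$ is concave in $j$ and bounded by $r$, so it is constant for $j\ge r$. Hence $W$ spans this whole sequence. The sequence has positive density, so $W$ spans $X$, and $G_W$ is finite by Lemma~\ref{lem:finite}.

Suppose that $g\ne1$ and $m(\Fix g)=\varepsilon>0$. By Szemer\'edi's theorem \cite{Sze75} there is an $L$ such that every set of at least $\varepsilon L/2$ integers in $[0,L)$ contains an arithmetic progression with $r+1$ terms. Let $\Phi$ be the union of the groups $G_W$, where $W$ runs over such progressions in the levels $0,\dots,L-1$ of heavy lines. This is a finite set. Fix an integer $K$ with $\varepsilon K/2>|\Phi|$.

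Let $u$ be a conjugate of $g$. On some heavy line, $\Fix u$ has relative density at least $\varepsilon$. Since $m$ is $\tau$-invariant, this line contains $KL$ consecutive points of which at least $\varepsilon KL$ are fixed by $u$. Cut them into $K$ intervals of length $L$. At least $\varepsilon K/2$ of these intervals contain $\varepsilon L/2$ or more fixed points. If such an interval starts at level $j$, then $\tau^{-j}u\tau^j\in\Phi$. Two of these conjugates coincide, so $u$ commutes with $\tau^{(KL)!}$. It follows that $u\in\tau^j\Phi\tau^{-j}$ for some $0\le j<(KL)!$.

So the conjugacy class $C$ of $g$ is finite. If $gx\ne x$, then $\{ux:u\in C\}\setminus\{x\}$ is a non-empty finite $G_x$-invariant set. This contradicts the assumption on suborbits.
\end{proof}

\section{Inverse branches}
We now return to functions, and find out when Section~5 applies to a monodromy group.

\begin{lemma}[The loop around infinity]\label{lem:shift}
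Let $f$ be a transcendental entire function of finite order with finitely many singular values. Then $f\colon\C\to\C$ is tame, and $\Mon(f)$ contains a shift.
\end{lemma}
\begin{proof}
The function $f$ is a covering over the complement of its singular values. For large $R$, every component of $\{|f|>R\}$ is a universal cover of $\{|t|>R\}$; see \cite[Section~2]{Rei22}. These components correspond to the orbits of the loop around $\infty$, which are therefore infinite. Their number is finite by the Denjoy--Carleman--Ahlfors theorem \cite[Chapter~5]{GO08}.
\end{proof}

This is the only place where the order of $f$ is used.

\begin{lemma}[Finite suborbits]\label{lem:suborbits}
Let $f$ be as in Lemma~\ref{lem:shift}. If $\Mon(f)$ does not have infinite suborbits, then $f$ satisfies condition (3) of Theorem~\ref{thm:independence}.
\end{lemma}
\begin{proof}
In a factorization of $f\colon\C\to\C$, the intermediate surfaces carry non-constant holomorphic functions, so they are $\C$ or $\C^*$. By Corollary~\ref{cor:blocks}, a finite block with at least two points thus gives a polynomial right factor of degree at least $2$. Assume that there is no such factor.

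Suppose that $y\ne x$ has an orbit of size $d<\infty$ under the stabilizer of $x$. The orbit of the pair $(x,y)$ is an invariant directed graph on $X$ with out-degree $d$. The shift $\tau$ has $Ed$ orbits on its edges, so the in-degree is also $d$. Let $V$ be the component of $x$ in this locally finite graph. It is a block, so it is infinite. Let $q_1\colon\C\to\Sigma_1$ be the corresponding right factor, and let $H=\Mon(q_1)$.

The set $V$ has two points on the same line, so some power $\tau^l$ with $l>0$ preserves $V$. This power is a shift on $V$, say with $E'$ lines. Its level function $\lambda\colon V\to\Z$ is a quasi-isometry. Let $V^+=\{\lambda\ge0\}$. For $h\in H$, the set $hV^+$ and its complement are infinite, and all edges between them lie within a uniformly bounded distance of $hx$. So, up to a uniformly bounded number of points, $hV^+$ equals $\{\lambda\ge\lambda(hx)\}$ or $\{\lambda\le\lambda(hx)\}$. The elements of the first kind form a subgroup $H_0$ of index at most two. On $H_0$, the function
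\[
\phi(h)=|V^+\setminus hV^+|-|hV^+\setminus V^+|=E'\lambda(hx)+O(1)
\]
is a homomorphism to $\Z$. Conjugation by an element of $H\setminus H_0$ changes its sign. So its kernel is a normal subgroup of $H$ with finite orbits. These orbits are blocks, so the kernel is trivial. Thus $H$ is $\Z$ or $D_\infty$, and its non-trivial elements have finitely many fixed points.

By Lemmas~\ref{lem:density} and~\ref{lem:euclidean}, the map $q_1$ is an affine map followed by a Euclidean map $\C/\Lambda'\to\C/\Lambda$ of infinite degree with non-compact target. By Lemma~\ref{lem:list} this is $\exp$, $\cos$ or $\cos\sqrt z$, and $\cos$ factors through an exponential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
We have noted that (2) implies (1).

Assume (1). Let $K\subset\M(\C)$ be the differential field generated by $\C(f)$ and $z$, for the derivation $d/df$. Composition with the given local inverse embeds $K$ into a tower of strongly normal extensions of $\C(t)$. Take the tower $\C(f)=F_0\subset\dots\subset F_n=K$ from Lemma~\ref{lem:tower}, refined as described there. Start with $p=f\colon\C\to\hat\C$ and apply Lemma~\ref{lem:step} to each step. We obtain $f=Q\circ p_n$, where $Q$ is a composition of algebraic and Euclidean maps and $z\in p_n^*\M(\Sigma_n)$. So $p_n$ is injective, hence algebraic. This proves (3).

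Assume (3). Call a germ $s(t)$ with values in a non-hyperbolic surface Liouvillian if all rational functions on that surface are Liouvillian along it. It suffices to show that this property passes to lifts under algebraic maps and under Euclidean maps $\C/\Lambda'\to\C/\Lambda$ of infinite degree. The first case is clear. In the second, let $w(t)$ be a lift of $s(t)$ to $\C$. Some tensor power of $dw$ is a rational differential on $\C/\Lambda$. So $w'$ is algebraic over a Liouvillian field, and $w$ is Liouvillian. The translations in $\Lambda'$ form a group of rank at most one. So rational functions on $\C/\Lambda'$ are rational in $w$ or in some $e^{cw}$. This proves (2).

The statement on entire functions is Lemma~\ref{lem:entire}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
Clearly (2) implies (1). Assume (3), and let $x$ be a branch. In the three cases, a second branch $y$ is given by $h(y)=h(x)$, by $y=x+2\pi i/a$, or by $\sqrt{ay+b}=\sqrt{ax+b}+2\pi$. So (3) implies (2).

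Now assume that (1) holds and (3) fails. By Lemmas~\ref{lem:shift} and~\ref{lem:suborbits}, the group $\Mon(f)$ contains a shift and has infinite suborbits. Identify $X$ with the set of branches, and let $k=\M(\C\setminus S)$. Analytic continuation acts on the field $k(X)$ by automorphisms over $k$. So it preserves the matroid of algebraic dependence over $k$. By Lemma~\ref{lem:rank} this matroid has finite rank.

Take a density from Lemma~\ref{lem:density}, and apply Lemma~\ref{lem:minimal} to the closed sets of the matroid. We obtain a block $V$ with finitely many translates, which is spanned by each of its subsets of positive density. Let $q_1$ be the corresponding right factor and $H=\Mon(q_1)\subset\Sym(V)$. A power of the shift induces a shift on $V$. The group $H$ has infinite suborbits, because the stabilizer of a point of $V$ preserves $V$. If $W$ spans $V$, then every point of $V$ is algebraic over $k(W)$, so $H_W$ has finite orbits.

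By Lemma~\ref{lem:free}, the non-trivial elements of $H$ have fixed sets of density zero. By Lemma~\ref{lem:euclidean}, $H$ has an abelian subgroup $A$ of finite index. For $x\in V$, the group $A_x$ fixes every point of the infinite set $Ax$. So $H_x$ has a finite orbit other than $\{x\}$, a contradiction.
\end{proof}

The monodromy group of $ze^z$ has infinite suborbits, so no two branches of the Lambert function are algebraically dependent. By Theorem~\ref{thm:independence}, all its branches are independent, even over the single-valued functions. The function $ze^z$ then has none of the three right factors, so by Theorem~\ref{thm:classical} the Lambert function is not classical. For $\cos\sqrt z$, the inverse is elementary and any two branches are dependent.

\appendix
\section{Entire compositions of algebraic and Euclidean maps}
Here we make condition (3) of Theorem~\ref{thm:classical} explicit for entire functions.

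\begin{lemma}\label{lem:list}
Up to conformal isomorphisms, a Euclidean map of infinite degree with non-compact target is $\exp\colon\C\to\C^*$, $\cos z\colon\C\to\C$ or $\cos\sqrt z\colon\C\to\C$.
\end{lemma}
\begin{proof}
The group $\Lambda$ is infinite and not cocompact, so it is $\Z$ or $D_\infty$. A subgroup of infinite index is trivial or generated by a half-turn. This gives the three cases.
\end{proof}

\begin{lemma}\label{lem:entire}
A non-constant entire function is a finite composition of algebraic and Euclidean maps if and only if it is a finite composition of polynomials, Laurent polynomials in $e^z$, and $\cos\sqrt z$.
\end{lemma}
\begin{proof}
The listed functions are such compositions. Conversely, let $f$ be an entire composition. The image of $\C$ in each intermediate surface is non-hyperbolic. It is not compact, since $f$ omits $\infty$. So it is a copy of $\C$ or $\C^*$, and its complement is finite. A Euclidean factor of infinite degree maps this image onto its whole target, so it is one of the maps in Lemma~\ref{lem:list}.

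Thus $f\colon\C\to\C$ is a composition of these three maps and of algebraic maps between copies of $\C$ and $\C^*$. The latter are polynomials $\C\to\C$, Laurent polynomials $\C^*\to\C$ and monomials $\C^*\to\C^*$. The composition can enter $\C^*$ only through $\exp$, and the factors from there until the return to $\C$ form a Laurent polynomial in $e^z$. Finally, $\cos z$ is the composition of $\cos\sqrt z$ with $z^2$.
\end{proof}

\end{document}
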